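\documentclass[twoside,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}

\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname. }
\makeatother

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\arcleq}{\leq_{\rm arc}}
\newcommand{\degleq}{\leq_{\rm deg}}
\newcommand{\extleq}{\leq_{\rm ext}}
\newcommand{\homleq}{\leq_{\rm hom}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\large\bf Uncrossing Chords: A Short Proof of the\\[1ex]
Degeneration Theorem for Invariant Subspaces}

\bigskip\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
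Kosakowska and Schmidmeier described, by four moves on arc diagrams, the
degenerations of those invariant subspaces of a nilpotent operator $T$ which
are annihilated by $T^2$. We give a short proof of their theorem, consisting of
a rank computation, two explicit lines of embeddings, and an exchange argument
for chords of a circle. The ext order, the hom order and the orbit dimensions
are obtained from the same computations.}

\medskip\parbox{10cm}{\footnotesize{\bf MSC 2020:}
Primary: 14L30, 16G20. Secondary: 06A07, 47A15.}

\medskip\parbox{10cm}{\footnotesize{\bf Key words:}
invariant subspaces, orbit closures, arc diagrams, uncrossing order,
rank conditions}
\end{center}

\section{Introduction}

By a theorem of Kosakowska and Schmidmeier \cite{KS}, orbit closures in certain
varieties of invariant subspaces are governed by resolving crossings in arc
diagrams. We reprove this theorem by observing that the number of arcs inside
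an interval is the rank of a linear map, and that a shortest arc points to a
crossing which may be resolved.

\subsection{Moves on arc diagrams}

An {\it arc diagram} is a finite multiset of {\it chords} $(m,r)$ with
$1\leq r<m\leq\infty$, where $r$ and $m$ are integers or $m=\infty$.
A chord is an {\it arc} if $m<\infty$, and a {\it pole} at $r$ if $m=\infty$.
For $m>n>r>s$ the chords $(m,r)$ and $(n,s)$ are said to {\it cross}.
A {\it move} replaces them by one of the two other pairings of their four ends:
$$
\begin{array}{c|cc}
\text{new chords} & m<\infty & m=\infty\\ \hline
(m,s),\ (n,r) & \text{\bf (A)} & \text{\bf (B)}\\
(m,n),\ (r,s) & \text{\bf (C)} & \text{\bf (D)}
\end{array}
$$
These are the four moves of \cite{KS}. The relation $\Delta\arcleq\Delta'$ means
that some sequence of moves, possibly empty, leads from $\Delta'$ to $\Delta$.

The {\it degree} $d_j$ of a vertex $j$ is the number of chords with an end at
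$j$. Moves preserve all degrees. For a set $I$ of vertices, let $c_\Delta(I)$ be
the number of chords of $\Delta$ with both ends in $I$. Chords are always
counted with multiplicity, and we write $[r,m)=\{j: r\leq j<m\}$.

\subsection{Embeddings of nilpotent operators}

Let $k$ be a field, and put $N_\alpha=\bigoplus_i k[T]/(T^{\alpha_i})$ for a
partition $\alpha$. An {\it embedding of type $(\alpha,\beta,\gamma)$} is an
injective $k[T]$-linear map $f:N_\alpha\to N_\beta$ whose cokernel is
isomorphic to $N_\gamma$. We also write it as a pair $(U\subset N)$, where
$N=N_\beta$ and $U$ is the image of $f$. A morphism of such pairs is a
$k[T]$-linear map of the ambient spaces which carries subspace into subspace.

The embeddings of type $(\alpha,\beta,\gamma)$ form a subset
$V_{\alpha,\gamma}^\beta$ of the affine space $\Hom_k(N_\alpha,N_\beta)$.
The isomorphism classes are the orbits $G_f$ of the group
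$G=\Aut N_\alpha\times\Aut N_\beta$, acting by $(g,h)\cdot f=hfg^{-1}$.
If $k$ is algebraically closed, $Y\degleq Z$ means that $Z$ lies in the Zariski
closure of the orbit of $Y$. This relation is transitive, since orbit closures
are $G$-stable.

\subsection{From embeddings to arc diagrams}

From now on $\alpha_1\leq2$, that is, $T^2U=0$. Let $e_j$ be a generator of
$N_{(j)}=k[T]/(T^j)$ and put
$$u_j=T^{j-1}e_j,\qquad v_j=T^{j-2}e_j\quad(j\geq2).$$
The arc diagram of an embedding is defined by means of the following
classification. It is needed already to state the results of \cite{KS}, and it
is the only result on invariant subspaces that we quote.

\begin{prop}[{\cite[Theorem 7.5]{BHW}, \cite[Proposition 2]{Sch}}]
\label{prop-class}
Over any field, an embedding with $T^2U=0$ is a direct sum of embeddings from
the list below. The summands are unique up to isomorphism and order.
$$
\begin{array}{l|c|c|c}
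\text{\rm summand} & \text{\rm ambient space} & \text{\rm generator of $U$}
   & \text{\rm chord}\\ \hline
P_0^m & N_{(m)} & 0 & \text{\rm none}\\
P_1^r & N_{(r)} & u_r & (\infty,r)\\
P_2^m\quad(m\geq2) & N_{(m)} & v_m & (m,m-1)\\
B_2^{m,r}\quad(1\leq r\leq m-2) & N_{(m)}\oplus N_{(r)} & v_m+u_r & (m,r)
\end{array}
$$
\end{prop}

The diagram $\Delta(Y)$ consists of the chords of the summands of $Y$. This is
the diagram which \cite[Sections 1.3 and 2.5]{KS} attaches to the Klein tableau
of $Y$. We write $Y\arcleq Z$ for $\Delta(Y)\arcleq\Delta(Z)$.
Note that $\Delta(Y)$ and $\beta$ determine $Y$ up to isomorphism: the diagram
gives all summands except the $P_0^m$, and $\beta$ then gives those.

\subsection{Main results}

The equivalence of the first two conditions below is the main theorem of
\cite{KS}. The third condition is the link between them.

\begin{thm}\label{thm-main}
Let $k$ be algebraically closed and $\alpha_1\leq2$. For
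$Y,Z\in V_{\alpha,\gamma}^\beta$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $Y\degleq Z$.
\item[\rm(2)] $Y\arcleq Z$.
\item[\rm(3)] $c_{\Delta(Y)}([r,m))\geq c_{\Delta(Z)}([r,m))$ whenever
  $1\leq r<m\leq\infty$.
\end{enumerate}
\end{thm}

The proof produces the moves explicitly. With little extra work it also gives
the versions of the theorem for an arbitrary field (Theorem~\ref{thm-field}) and
for a fixed Littlewood-Richardson tableau (Corollary~\ref{cor-LR}).

The dimension formula of \cite{KS} comes out as well. Write $\bar\lambda$ for
the conjugate of a partition $\lambda$, $|\lambda|$ for the sum of its parts,
and $n(\lambda)=\sum_i(i-1)\lambda_i=\sum_j\binom{\bar\lambda_j}2$.

\begin{thm}\label{thm-dim}
Let $k$ be algebraically closed and $\alpha_1\leq 2$. If the diagram $\Delta$ of
$f\in V_{\alpha,\gamma}^\beta$ has $x(\Delta)$ pairs of crossing chords, then
$$\dim G_f=\big(n(\beta)-n(\alpha)-n(\gamma)\big)
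  +\big(|\alpha|+2n(\alpha)\big)-x(\Delta).$$
\end{thm}

\subsection{History and related results}

The proof in \cite{KS} passes from degenerations to the hom order by results of
Bongartz \cite{Bo} and Riedtmann \cite{Ri}. It tabulates the Hom spaces between
all indecomposables, computes the effect of each move on this table, and finds
a move by a search for parallelograms in the Auslander-Reiten quiver.
The sequel \cite{KKS} adapts this method to varying $\alpha$. None of these
tools is needed here. We do keep one idea of \cite{KS}: the extensions in
Lemma~\ref{lem-move} have the same terms as those in \cite[Section 4.2]{KS},
where $P_2^m\oplus P_0^{m-1}$ is also treated like a module $B_2^{m,r}$.
Rescaling an extension to obtain a degeneration is standard, see \cite{Bo}.

Counting arcs inside intervals is how Melnikov \cite{Me} describes the closures
of Borel orbits of upper triangular matrices of square zero. For perfect
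matchings on a circle, resolving crossings defines the uncrossing order, which
Lam has related to the affine Bruhat order, see \cite{La}.
The subspaces $W_{m,r}$ used below are fully invariant submodules of the kind
described by Kaplansky \cite{Ka} in terms of heights.

The combinatorial statement we need, Proposition~\ref{prop-step}, is not new.
It is implicit in \cite[Section 4.4]{KS}. Phrased in terms of cuts, it appears
in work on planar metrics by Chen and Tan \cite[Lemma 13]{CT} and by Chen,
Pylyavskyy and Tan \cite[Lemma 11]{CPT}, whose proofs rest on an analysis of
auxiliary ``good pairs''. Our proof starts instead from a shortest chord.
After that, the exchange step familiar from the rank criterion for the Bruhat
order on permutations (compare \cite[Section 2.1]{BB}) applies directly, with
no case distinction, and with multiple chords and common ends allowed.

\subsection{Organization of this paper}

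In Section~\ref{sec-notation} we express the numbers $c_\Delta([r,m))$ as ranks.
In Section~\ref{sec-orders} we realize each move by a line of embeddings and
compare the partial orders. The implication from (3) to (2) is proved in
Section~\ref{sec-uncross}, and Theorem~\ref{thm-dim} in Section~\ref{sec-dim}.
The whole proof of Theorem~\ref{thm-main} consists of Lemma~\ref{lem-rank} and
Sections~\ref{subsec-line}, \ref{subsec-proof}, \ref{subsec-circle} and
\ref{subsec-step}.

\section{Notation and rank invariants}\label{sec-notation}

\subsection{One model for arcs and poles}

We agree that $N_{(\infty)}=0$, that $e_\infty=u_\infty=v_\infty=0$, and that
$T^{\infty-1}N=0$. For $1\leq r<m\leq\infty$ put
$$E^{m,r}=\big(\,k[T]\,(v_m+u_r)\ \subset\ N_{(m)}\oplus N_{(r)}\,\big).$$
Then $E^{\infty,r}=P_1^r$, and $E^{m,r}=B_2^{m,r}$ if $r+2\leq m<\infty$.
Replacing $e_m$ by $e_m+e_{m-1}$ shows that
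$E^{m,m-1}\cong P_2^m\oplus P_0^{m-1}$.
In every case the diagram of $E^{m,r}$ is the single chord $(m,r)$.

\subsection{Counting chords by linear algebra}

For $N=N_\beta$ and $1\leq r<m\leq\infty$ define
$$W_{m,r}=\{\,w\in T^{r-1}N:\ Tw\in T^{m-1}N,\ T^2w=0\,\}.$$
This subspace is stable under $\Aut N$ and does not depend on any embedding.

\begin{lem}\label{lem-rank}
Let $(U\subset N)$ have type $(\alpha,\beta,\gamma)$ and diagram $\Delta$.
Then $d_j=\bar\beta_j-\bar\gamma_j$ for $j<\infty$, and $d_\infty$ is the number
of parts of $\alpha$ equal to $1$. Moreover,
\begin{equation}\label{eq-rank}
\dim(U\cap W_{m,r})=\sum_{r\leq j<\infty}d_j\;-\;c_\Delta([r,m)).
\end{equation}
\end{lem}

\begin{proof}
The claim about $d_\infty$ is visible in Proposition~\ref{prop-class}.
The height of $w\in N$ is the supremum of all $i$ with $w\in T^iN$.
In a summand with chord $(m',r')$, the subspace is spanned by the generator $x$,
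of height $r'-1$, and by $Tx$, which has height $m'-1$ for an arc and is zero
for a pole. Adding over the summands gives
$$\sum_{r\leq j<\infty}d_j=\dim(U\cap T^{r-1}N)
 =\dim T^{r-1}N-\dim T^{r-1}(N/U)=\sum_{j\geq r}(\bar\beta_j-\bar\gamma_j)$$
for all $r$, which yields the finite degrees.

The space $U\cap W_{m,r}$ is the kernel of the map
$$U\cap T^{r-1}N\longrightarrow N/T^{m-1}N,\qquad w\mapsto Tw.$$
On the summand above, this map has rank one if $x\in T^{r-1}N$ and
$Tx\notin T^{m-1}N$, that is, if $r\leq r'$ and $m'<m$. Otherwise it is zero
there. So its rank is $c_\Delta([r,m))$.
\end{proof}

The next lemma is used only for the hom order and for Theorem~\ref{thm-dim}.

\begin{lem}\label{lem-eval}
Evaluation at $v_m+u_r$ maps $\Hom_{k[T]}(N_{(m)}\oplus N_{(r)},N)$ onto
$W_{m,r}$.
\end{lem}

\begin{proof}
The element $v_m+u_r$ satisfies the conditions defining $W_{m,r}$, hence so do
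its images. Conversely, let $w\in W_{m,r}$. If $m<\infty$, write $Tw=T^{m-1}p$.
Then $T^mp=0$, and $w'=w-T^{m-2}p$ lies in $T^{r-1}N$ and is killed by $T$.
If $m=\infty$, put $p=0$ and $w'=w$. In both cases $w'=T^{r-1}q$ with $T^rq=0$,
and the map $e_m\mapsto p$, $e_r\mapsto q$ sends $v_m+u_r$ to $w$.
\end{proof}

\section{Partial orders on embeddings}\label{sec-orders}

A sequence of embeddings is called exact if it is exact on the subspaces and on
the ambient spaces. Let $\extleq$ be the reflexive and transitive relation on
isomorphism classes generated by $M\extleq M'\oplus M''$ for exact sequences
$0\to M'\to M\to M''\to0$. Write $Y\homleq Z$ if
$\dim\Hom(X,Y)\leq\dim\Hom(X,Z)$ for all embeddings $X$.

\subsection{Each move is realized by a line}\label{subsec-line}

\begin{lem}\label{lem-move}
Let $Z\in V_{\alpha,\gamma}^\beta$. Any diagram obtained from $\Delta(Z)$ by one
move is the diagram of some $Z'\in V_{\alpha,\gamma}^\beta$ with $Z'\extleq Z$.
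If $k$ is algebraically closed, then also $Z'\degleq Z$.
\end{lem}

\begin{proof}
Let $(m,r)$ and $(n,s)$ be the crossing chords, where $m>n>r>s$. Neither joins
two consecutive integers, so we may assume that
$Z=E^{m,r}\oplus E^{n,s}\oplus Z_0$. The map $g$ defining $Z$ sends two of the
cyclic generators of $N_\alpha$ to $v_m+u_r$ and $v_n+u_s$. For $t\in k$, define
$g_t$ by keeping $Z_0$ and sending these two generators to
$$
\begin{array}{lll}
x_t=v_m+u_r+tu_s,&\quad y_t=v_n+u_s&\quad\text{for {\bf (A)}, {\bf (B)}},\\[.5ex]
x_t=v_m+u_r,&\quad y_t=v_n+u_s-tv_r&\quad\text{for {\bf (C)}, {\bf (D)}}.
\end{array}
$$
This is $k[T]$-linear, because $Tu_s=0$, $T^2v_r=0$, and the second generator
spans a block of size two. For a suitable decomposition $Z=M'\oplus M''$ we have
$$g_t=\begin{pmatrix}g'&th\\0&g''\end{pmatrix},$$
where $g'$ and $g''$ define $M'$ and $M''$. Hence $g_t$ is injective, and the
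embedding $Z'$ given by $g_1$ is an extension of $M''$ by $M'$. For $t\neq0$,
multiplication by $t$ on both spaces of $M'$ carries $g_1$ to $g_t$. So if $k$
is algebraically closed, $g=g_0$ lies in the closure of the orbit of $g_1$.

It remains to identify $Z'$. We change generators of the ambient space, and
mark the resulting elements $u_j$, $v_j$ by a prime. For {\bf (A)} and
{\bf (B)}, replace $e_s$ by $e_s+T^{r-s}e_r$ and $e_n$ by $T^{m-n}e_m-e_n$. Then
$$x_1=v_m+u_s',\qquad x_1-y_1=v_n'+u_r,$$
so $Z'\cong E^{m,s}\oplus E^{n,r}\oplus Z_0$. For {\bf (C)} and {\bf (D)},
replace $e_r$ by $T^{n-r}e_n-e_r$. Then
$$x_1+Ty_1=v_m+u_n,\qquad y_1=v_r'+u_s,$$
so $Z'\cong E^{m,n}\oplus E^{r,s}\oplus Z_0$. Thus $Z'$ has the required
diagram. Its degrees are those of $\Delta(Z)$, so its cokernel has type $\gamma$
by Lemma~\ref{lem-rank}.
\end{proof}

\subsection{The degeneration order is the arc order}\label{subsec-proof}

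\begin{proof}[Proof of Theorem~\ref{thm-main}]
(2)$\Rightarrow$(1). Applying Lemma~\ref{lem-move} along the sequence of moves,
we find $Y'\degleq Z$ in $V_{\alpha,\gamma}^\beta$ with $\Delta(Y')=\Delta(Y)$.
Since the diagram and $\beta$ determine an embedding, $Y'\cong Y$.

(1)$\Rightarrow$(3). For an embedding $f$ with image $U$, the composite
$N_\alpha\to N\to N/W_{m,r}$ has rank $|\alpha|-\dim(U\cap W_{m,r})$. This rank
is constant on an orbit and cannot be larger at a point of its closure. The
degrees depend only on the type, so \eqref{eq-rank} gives (3).

(3)$\Rightarrow$(2). The two diagrams have the same degrees by
Lemma~\ref{lem-rank}, so this is Theorem~\ref{thm-uncross} below.
\end{proof}

\subsection{Arbitrary fields and fixed tableaux}

\begin{thm}\label{thm-field}
Let $k$ be any field and $\alpha_1\leq2$. For $Y,Z\in V_{\alpha,\gamma}^\beta$,
each of the relations $Y\arcleq Z$, $Y\extleq Z$ and $Y\homleq Z$ is equivalent
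to condition {\rm(3)} of Theorem~\ref{thm-main}.
\end{thm}

\begin{proof}
The arc relation implies the ext relation by Lemma~\ref{lem-move}, and the ext
relation implies the hom relation because $\Hom(X,-)$ is left exact.
For $Y=(U\subset N)$, the space $\Hom(E^{m,r},Y)$ is the preimage of
$U\cap W_{m,r}$ under the surjection in Lemma~\ref{lem-eval}. Its dimension is
therefore $\dim(U\cap W_{m,r})$ plus a number depending only on $\beta$, $m$
and $r$. By \eqref{eq-rank}, the hom relation implies (3). Finally, (3) implies
the arc relation by Theorem~\ref{thm-uncross}.
\end{proof}

In the Littlewood-Richardson tableau of $Y$, the number of entries $2$ in row
$m$ is the number of arcs of $\Delta(Y)$ with larger end $m$; this is part of
the construction of the diagram in \cite[Section 1.3]{KS}.

\begin{cor}\label{cor-LR}
If $Y$ and $Z$ have the same Littlewood-Richardson tableau and satisfy one of
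the equivalent conditions above, then $\Delta(Y)$ arises from $\Delta(Z)$ by
moves {\bf (A)} and {\bf (B)} alone.
\end{cor}

\begin{proof}
The sum of the larger ends of all arcs (poles excluded) is the same for both
diagrams. It is preserved by {\bf (A)} and {\bf (B)}, and lowered by $n-r$ by
{\bf (C)} and {\bf (D)}.
\end{proof}

\section{When can one diagram be uncrossed to another?}\label{sec-uncross}

\begin{thm}\label{thm-uncross}
Let $\Delta$ and $\Delta'$ be arc diagrams with the same degrees. If
$c_\Delta([r,m))\geq c_{\Delta'}([r,m))$ for all $r<m$, then
$\Delta\arcleq\Delta'$.
\end{thm}

\subsection{Diagrams on a circle}\label{subsec-circle}

Let $\ell$ bound the finite ends of all chords, and place the vertices
$1,\ldots,\ell,\infty$ on a circle, in this order. An {\it interval} is now any
set of consecutive vertices on the circle. Put
$$\delta(I)=c_\Delta(I)-c_{\Delta'}(I).$$
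For the complement $I^c$ of $I$, counting ends gives
$2c_\Delta(I)-2c_\Delta(I^c)=\sum_{j\in I}d_j-\sum_{j\notin I}d_j$,
and likewise for $\Delta'$. Hence
\begin{equation}\label{eq-compl}
\delta(I)=\delta(I^c).
\end{equation}
One of $I$ and $I^c$ avoids $\infty$, so the hypothesis of the theorem says that
$\delta\geq0$ on all intervals.

Two chords cross exactly when their four ends are distinct and alternate on the
circle, and both other pairings of these ends are moves. So neither the
hypothesis nor the conclusion distinguishes the vertex $\infty$. We may number
the vertices by $1,\ldots,\ell+1$, starting anywhere and going in either
direction.

\subsection{Finding a move}\label{subsec-step}

\begin{prop}\label{prop-step}
Suppose $\Delta\neq\Delta'$ have the same degrees and $\delta\geq0$ on all
intervals. Then there is a move on $\Delta'$ which keeps $\delta\geq0$ on all
intervals and lowers the sum of these values.
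\end{prop}

\begin{proof}
Deleting a common chord from both diagrams does not change $\delta$, so assume
that there is none. Both diagrams are still nonempty.

\smallskip
{\bf The move.} Take a chord $(n,s)$ of $\Delta'$ with $n-s$ minimal. The
interval $J=[s,n]$ contains no chords of $\Delta'$ except copies of $(n,s)$.
As $\delta(J)\geq0$, it contains a chord of $\Delta$. This chord is not $(n,s)$,
so it misses an end of $J$. Renumber the vertices, starting at that end and
running first through $J$, and call the ends of $J$ again $s<n$. Now $s$ is the
first vertex, and $\Delta$ has a chord $(q,p)$ with
$$s<p<q\leq n.$$
Some chord of $\Delta'$ has an end in $(s,p]$, since $d_p>0$. Every such chord
leaves $J$, so its other end is larger than $n$. Among these chords choose
$(m,r)$, $s<r\leq p$, with $m$ minimal. Then $m>n>r>s$, and we replace $(m,r)$
and $(n,s)$ by $(m,s)$ and $(n,r)$.

\smallskip
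{\bf The verification.} By \eqref{eq-compl}, which holds before and after the
move, it suffices to consider intervals $[a,b]$ with $s<a$. These contain no
chord through $s$. So the move lowers $\delta([a,b])$ by one if
$$a\leq r\quad\text{and}\quad n\leq b<m,$$
for example if $[a,b]=[r,n]$, and leaves it unchanged otherwise. For such $a$
and $b$, consider before the move the chords inside $[a,b]$ whose smaller end is
at most $p$. The diagram $\Delta$ has one, namely $(q,p)$. The diagram $\Delta'$
has none, by the minimality of $m$. Therefore
$$\delta([a,b])\geq\delta([p+1,b])+1\geq1,$$
and $\delta([a,b])$ is still nonnegative after the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uncross}]
Apply Proposition~\ref{prop-step} as long as the two diagrams differ. The sum of
the values of $\delta$ on all intervals is a nonnegative integer which drops at
each step, so the process ends at $\Delta$.
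\end{proof}

\subsection{An example}

For the diagrams
$$\Delta'=\{(7,2),(6,3),(5,1),(\infty,4)\},\qquad
  \Delta=\{(7,3),(6,2),(5,4),(\infty,1)\}$$
of \cite[Section 4.3]{KS}, the procedure may run as follows. All chords are
given in the original numbering.
$$
\begin{array}{c|c|c|c|c}
\text{shortest chord}&\text{chord of }\Delta&\text{crossing chord}
  &\text{new chords}&\text{move}\\ \hline
(6,3)&(5,4)&(\infty,4)&(\infty,3),\ (6,4)&\text{\bf (B)}\\
(6,4)&(5,4)&(5,1)&(6,1),\ (5,4)&\text{\bf (A)}\\
(6,1)&(6,2)&(7,2)&(7,1),\ (6,2)&\text{\bf (A)}\\
(\infty,3)&(7,3)&(7,1)&(\infty,1),\ (7,3)&\text{\bf (B)}
\end{array}
$$

\section{Dimensions via endomorphisms}\label{sec-dim}

In \cite{KS}, Theorem~\ref{thm-dim} is deduced from Hall polynomials and point
counts over finite fields. Here we read it off from the spaces $W_{m,r}$.

\begin{proof}[Proof of Theorem~\ref{thm-dim}]
Let $Y=(U\subset N)$ be the embedding given by $f$. Its stabilizer is $\Aut Y$,
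and automorphism groups are open in endomorphism rings. So
$$\dim G_f=\dim\End N_\alpha+\dim\End N-\dim\End Y,$$
where $\dim\End N_\alpha=\sum_{i,j}\min\{\alpha_i,\alpha_j\}=|\alpha|+2n(\alpha)$.

For a chord $c=(m,r)$ of $\Delta$, write $W_c=W_{m,r}$ and let $x_c\in U$ be the
generator in the corresponding summand. The $x_c$ lie in different direct
summands of $N$. By Lemma~\ref{lem-eval}, and the isomorphism
$E^{m,m-1}\cong P_2^m\oplus P_0^{m-1}$, evaluation at these elements maps
$\End N$ onto $\prod_cW_c$. The preimage of $\prod_c(U\cap W_c)$ is $\End Y$.

A block $N_{(j)}$ of $N$ contributes $\one\{j\geq r\}+\one\{j\geq m\}$ to
$\dim W_{m,r}$, where $\one$ denotes the truth value. Hence
$\sum_c\dim W_c=\sum_jd_j\bar\beta_j$; from here on $j$ runs over the finite
vertices. By \eqref{eq-rank}, a chord $c'=(m',r')$ contributes
$$\varepsilon(c,c')=\one\{r\leq m'<\infty\}+\one\{r\leq r'\text{ and }m\leq m'\}$$
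to $\dim(U\cap W_c)$. Thus
\begin{equation}\label{eq-end}
\dim\End N-\dim\End Y=\sum_jd_j\bar\beta_j-\sum_{c,c'}\varepsilon(c,c').
\end{equation}

The number $\varepsilon(c,c)$ counts the finite ends of $c$. For two members
$c,c'$ of the multiset $\Delta$ we claim that
\begin{multline*}
\varepsilon(c,c')+\varepsilon(c',c)=1+\one\{\text{both are arcs}\}\\
 +\one\{\text{they cross}\}+\#\{\text{common finite ends}\}.
\end{multline*}
For two poles, both sides equal $1+\one\{r=r'\}$. For an arc $c$ and a pole
$c'$, both equal $1+\one\{r\leq r'\leq m\}$. For two arcs, both equal $4$ if the
arcs coincide, $3$ if they cross or have exactly one common end, and $2$
otherwise. There are $\bar\alpha_1$ chords, of which $\bar\alpha_2$ are arcs, so
summation gives
$$\sum_{c,c'}\varepsilon(c,c')=n(\alpha)+x(\Delta)+\sum_j\binom{d_j+1}2.$$
Finally, $\bar\gamma_j=\bar\beta_j-d_j$ implies
$n(\beta)-n(\gamma)=\sum_j\big(d_j\bar\beta_j-\binom{d_j+1}2\big)$.
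So \eqref{eq-end} equals $n(\beta)-n(\gamma)-n(\alpha)-x(\Delta)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHW} D.~Beers, R.~Hunter and E.~Walker, {\it Finite valuated
$p$-groups}, in: Abelian Group Theory, Lecture Notes in Math. 1006, Springer,
1983, 471--507.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, {\it Combinatorics of Coxeter Groups},
Graduate Texts in Math. 231, Springer, 2005.

\bibitem{Bo} K.~Bongartz, {\it On degenerations and extensions of finite
dimensional modules}, Adv. Math. 121 (1996), 245--287.

\bibitem{CPT} Y.~Chen, P.~Pylyavskyy and Z.~Tan, {\it Paths and intersections:
repelling pairs}, arXiv:2607.02883.

\bibitem{CT} Y.~Chen and Z.~Tan, {\it Paths and intersections: recognizing
outerplanar metrics}, arXiv:2606.25827.

\bibitem{KKS} M.~Kaniecki, J.~Kosakowska and M.~Schmidmeier, {\it Operations on
arc diagrams and degenerations for invariant subspaces of linear operators.
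Part II}, arXiv:1609.09042.

\bibitem{Ka} I.~Kaplansky, {\it Infinite Abelian Groups}, University of Michigan
Press, 1954.

\bibitem{KS} J.~Kosakowska and M.~Schmidmeier, {\it Operations on arc diagrams
and degenerations for invariant subspaces of linear operators}, Trans. Amer.
Math. Soc. 367 (2015), 5475--5505. Section numbers refer to arXiv:1202.2813.

\bibitem{La} T.~Lam, {\it The uncrossing partial order on matchings is
Eulerian}, arXiv:1406.5671.

\bibitem{Me} A.~Melnikov, {\it Description of B-orbit closures of order 2 in
upper-triangular matrices}, arXiv:math/0312290; and {\it B-orbits of nilpotent
order 2 and link patterns}, arXiv:math/0703371.

\bibitem{Ri} C.~Riedtmann, {\it Degenerations for representations of quivers
with relations}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 275--301.

\bibitem{Sch} M.~Schmidmeier, {\it Hall polynomials via automorphisms of short
exact sequences}, Algebr. Represent. Theory 15 (2012), 449--481.

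\end{thebibliography}

\end{document}
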